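\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\bu}{\bullet}
\newcommand{\p}{\mathfrak p}
\newcommand{\fN}{\mathfrak N}
\newcommand{\sK}{\mathsf K}
\newcommand{\rH}{\mathrm H}
\newcommand{\rop}{\mathrm{op}}
\newcommand{\boZ}{\mathbb Z}
\newcommand{\boQ}{\mathbb Q}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Bass' Theorem P for ring homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 A homomorphism of associative rings $R\rarrow A$ is relatively left
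perfect if every left $A$-module that is cotorsion over $R$ is
cotorsion over~$A$.
 Positselski asked whether such homomorphisms can be characterized by
relative versions of the conditions in Bass' Theorem~P.
 We prove three characterizations of this kind.
 For an arbitrary ring $R$ and a right coherent ring $A$, relative
perfectness is a descending chain condition on finitely generated
right ideals.
 For right Noetherian rings, it means that every nonzero right
$A$-module has an element $u\ne0$ such that $uR$ meets all the nonzero
submodules of~$uA$.
 For an arbitrary algebra $A$ over a commutative Noetherian ring $R$,
it means that all the fibers of $A$ are left perfect, and is equivalent
to the existence of flaprojective covers.
 The proofs rest on a transfinite reduction procedure for flat modules,
which provides a criterion valid for all ring homomorphisms.
\end{abstract}

\maketitle

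\tableofcontents

\section*{Introduction}
\medskip

 Bass' Theorem~P~\cite{Bas} allows one to read a homological property
of a ring off its ideals.
 It says that the following conditions on an associative ring $A$ are
equivalent: flat left $A$-modules are projective; left $A$-modules have
projective covers; descending chains of principal right ideals in $A$
terminate; nonzero right $A$-modules have simple submodules, and $A$
has no infinite set of orthogonal idempotents; the Jacobson radical $J$
of $A$ is left T-nilpotent, and $A/J$ is semisimple.
 These are the \emph{left perfect} rings.
 By a theorem of Bj\"ork~\cite{Bj}, the chain condition then holds
for all finitely generated right ideals.

 The first condition on this list has a natural counterpart for a ring
homomorphism $R\rarrow A$.
 Let us use the term \emph{induced module} for a left $A$-module
$A\ot_RG$, where $G$ is a \emph{flat} left $R$-module.
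 The direct summands of transfinitely iterated extensions of induced
modules are called \emph{flaprojective}.
 This class lies between the projective and the flat $A$-modules.
 It is used in the theory of contraherent cosheaves of modules over
rings of differential operators~\cite{Pdomc}.
 Following Positselski~\cite{PBas}, we call $R\rarrow A$
\emph{relatively left perfect} if all flat left $A$-modules are
flaprojective.
 Equivalently, every left $A$-module that is cotorsion over $R$ has to
be cotorsion over~$A$.
 When $R$ is a field, this just means that $A$ is left perfect.

 Two classes of such homomorphisms were exhibited in~\cite{PBas}:
those making $A$ a finitely generated projective right $R$-module,
and the left flat ring epimorphisms (an observation of Bazzoni).
 The introduction to~\cite{PBas} ends by asking for further classes,
and for a characterization by relative analogues of the conditions in
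Theorem~P.
 Our aim is to provide such characterizations.

 We begin with the chain condition.
 A \emph{descending family} of submodules of a module is a nonempty set
$\Phi$ of \emph{finitely generated} submodules such that
the intersection of any two members of $\Phi$ contains a member
of~$\Phi$.
 Two descending families are \emph{equivalent} if every member of
either one contains a member of the other.
 For a finitely generated submodule $K$, put
$\Phi+K=\{I+K\mid I\in\Phi\}$.

 Let $(Y_j)$ be an inverse system of finitely generated free right
$R$-modules, indexed by a directed poset, and let
$y_j\colon Y_j\rarrow A$ be $R$-linear maps compatible with
the transition maps.
 Then the right ideals $y_j(Y_j)A$ form a descending family.
 Any descending family of right ideals equivalent to one of this form is
said to be \emph{defined over~$R$}.
 The basic example is the chain of right ideals generated by the entries
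of the rows
$$
 a,\quad ar_1,\quad ar_1r_2,\quad ar_1r_2r_3,\quad\dotsc,
$$
where $a$~is a row vector over $A$ and $r_1$, $r_2$,~\dots\ are
rectangular matrices \emph{over~$R$}.
 Over a field $R$, one gets exactly the families having a least member.
 So ``defined over~$R$'' is the relative substitute for ``stationary''.

\begin{thm} \label{intro-chain}
 Let $R\rarrow A$ be a homomorphism of associative rings, with $A$
right coherent.
 Then it is relatively left perfect if and only if the following
holds: for every descending family\/ $\Phi$ of nonzero right ideals
in $A$, there is a finitely generated right ideal $K$ containing no
member of\/ $\Phi$ such that\/ $\Phi+K$ is defined over~$R$.
\end{thm}

 For Noetherian rings, this turns into a socle condition.
 Let us call a nonzero element~$u$ of a right $A$-module \emph{simple
relative to~$R$} if every nonzero $A$-submodule of $uA$ has nonzero
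intersection with~$uR$.
 When $R$ is a field, this says that the module $uA$ is simple.

\begin{thm} \label{intro-socle}
 A homomorphism of right Noetherian rings $R\rarrow A$ is relatively
left perfect if and only if every nonzero right $A$-module contains
an element that is simple relative to~$R$.
\end{thm}

 The question that motivated~\cite{PBas} concerned algebras over
commutative rings.
 Over a Noetherian base ring of any Krull dimension, we obtain
an answer with no finiteness, flatness, or coherence assumptions on
the algebra.
 Denote by $k(\p)$ the residue field of a prime ideal~$\p$.

\begin{thm} \label{intro-fibers}
 Let $R$ be a commutative Noetherian ring and $A$ be an associative
$R$-algebra.
 Then the following conditions are equivalent:
\begin{enumerate}
\item the homomorphism $R\rarrow A$ is relatively left perfect;
\item every left $A$-module has a flaprojective cover;
\item direct limits of flaprojective left $A$-modules are flaprojective;
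\item for all $a_1$, $a_2$,~\dots~$\in A$, the direct limit of
the sequence $A\rarrow A\rarrow\dotsb$ of right multiplications by
$a_1$, $a_2$,~\dots\ is flaprojective;
\item the ring $A\ot_Rk(\p)$ is left perfect for every prime ideal\/
$\p\subset R$.
\end{enumerate}
\end{thm}

 The zero ring counts as perfect here.
 In particular, a homomorphism of commutative Noetherian rings is
relatively perfect exactly when it has the incomparability property
of Cohen and Seidenberg (Corollary~\ref{incomparability}).
 Examples in Section~\ref{examples-secn} show that the coherence of $A$
in Theorem~\ref{intro-chain} and the Noetherianity of $R$ in
Theorems~\ref{intro-socle} and~\ref{intro-fibers} cannot be omitted.
 They also show that, unlike in Bass' theorem, countable chains do not
suffice in Theorem~\ref{intro-chain}.

 The proof in~\cite{PBas} applies the cotorsion periodicity
theorem~\cite{BCE} to the bar resolution.
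 It needs the functor $A\ot_R{-}$ to preserve cotorsion modules, which
is not the case in our generality.
 We work with flat modules instead.
 The idea is that one may embed a flat module purely into a bigger one,
factor out an induced pure submodule, and repeat these two operations
transfinitely many times.
 We prove that \emph{an arbitrary ring homomorphism is relatively left
perfect if and only if every flat module can be mapped to zero in this
way} (Theorem~\ref{reduction-theorem}).
 In particular, it is enough that every flat module be a pure submodule
of a flaprojective one.
 The main theorem of~\cite{PBas} follows from this in a few lines
(Example~\ref{finite-projective-ex}).

 Besides~\cite{PBas}, the closest earlier results concern strongly flat
modules, which are built out of a ring and one of its localizations.
 Bazzoni and Salce~\cite{BSal} proved that all flat modules over
a commutative domain are strongly flat if and only if strongly flat
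covers exist, and if and only if all proper quotient rings are perfect.
 See~\cite[Theorem~7.9]{BP} for arbitrary multiplicative subsets,
and~\cite{FN} for noncommutative rings.
 Criteria for strong flatness in terms of projectivity over localizations
of quotient rings, obtained by Positselski and Sl\'avik~\cite{PSl},
are predecessors of Theorem~\ref{intro-fibers}.
 The induction on cardinality in Section~\ref{reductions-secn} is
modelled on the classical bounds for projective
dimension~\cite{Aus,Os}.
 The descending families attached to elements of flat modules in
Section~\ref{chain-secn} are a form of the pp-types from the model
theory of modules~\cite{Pre}; for their connection with perfect rings,
see also~\cite{MA}.

\Section{Preliminaries on Flaprojective Modules}

 All rings are associative and unital.
 Modules are left modules unless we say otherwise.
 A ring homomorphism $R\rarrow A$ is fixed throughout.

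 Recall that a submodule $L$ of a flat $A$-module $H$ is pure if and only
if $H/L$ is flat.
 In this case, $L\cap IH=IL$ for every right ideal $I\subset A$.
 Flatness of $H$ also implies that $IH\cap I'H=(I\cap I')H$ for any
two right ideals $I$ and~$I'$.

 Let $\lambda$ be an ordinal.
 A direct system of modules $(H_\alpha)_{\alpha\le\lambda}$ is
\emph{continuous} if $H_\beta=\varinjlim_{\alpha<\beta}H_\alpha$ for all
limit ordinals $0<\beta\le\lambda$.
 The map $H_0\rarrow H_\lambda$ is then called the \emph{transfinite
composition} of the maps $H_\alpha\rarrow H_{\alpha+1}$.
 If these maps are injective and $H_0=0$, we say that $H_\lambda$ is
\emph{filtered by} the modules $H_{\alpha+1}/H_\alpha$.
 A module filtered by flat modules is flat.

\begin{lem} \label{eklof}
 Let $C$ be an $A$-module and $n\ge1$.
 If $H$ is filtered by modules $X$ with\/ $\Ext^n_A(X,C)=0$, then\/
$\Ext^n_A(H,C)=0$.
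\end{lem}

\begin{proof}
 The case $n=1$ is the Eklof lemma~\cite[Lemma~1]{ET}.
 The other cases follow by passing to a cosyzygy module of~$C$.
\end{proof}

\begin{lem} \label{change-of-rings}
 For any ring homomorphism $A\rarrow B$, flat $A$-module $F$, and
$B$-module $N$, one has\/ $\Ext^n_B(B\ot_AF,\>N)\simeq\Ext^n_A(F,N)$
for all $n\ge0$.
\end{lem}

\begin{proof}
 The functor $B\ot_A{-}$ takes a projective resolution of $F$ to
a projective resolution of $B\ot_AF$.
\end{proof}

 An $R$-module $C$ is \emph{cotorsion} if the functor $\Ext^1_R({-},C)$
vanishes on flat modules.
 The higher Ext functors then vanish on flat modules as well, so cotorsion
modules are closed under extensions and cokernels of monomorphisms.
 An $A$-module is called \emph{$R$-cotorsion} if it becomes cotorsion after
the restriction of scalars to~$R$.
 We keep the convention that an \emph{induced} module is one isomorphic
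to $A\ot_RG$ for a flat $R$-module~$G$.
 A \emph{flaprojective} module is a direct summand of a module filtered
by induced ones.

\begin{thm} \label{flaprojective-pair}
\textup{(a)} An $A$-module $F$ is flaprojective if and only if\/
$\Ext^1_A(F,C)=0$ for all $R$-cotorsion $A$-modules~$C$.
 In this case, $\Ext^n_A(F,C)=0$ for all $n\ge1$. \par
\textup{(b)} An $A$-module $C$ is $R$-cotorsion if and only if\/
$\Ext^1_A(F,C)=0$ for all flaprojective $A$-modules~$F$. \par
\textup{(c)} All flat $A$-modules are flaprojective if and only if all
$R$-cotorsion $A$-modules are cotorsion.
\end{thm}

\begin{proof}
 These are consequences of the Eklof--Trlifaj theorem~\cite{ET};
see~\cite[Proposition~3.3]{Pctrl} or~\cite[Theorem~3.5 and
Corollary~3.6]{PBas}.
 The vanishing of the higher Ext groups follows from
Lemmas~\ref{eklof} and~\ref{change-of-rings}.
\end{proof}

\Section{Reductions of Flat Modules} \label{reductions-secn}

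 No assumptions on the rings are made in this section.

 A morphism of flat $A$-modules will be called \emph{elementary} if it is
either injective with a flat cokernel, or surjective with an induced
kernel.
 A \emph{reduction} is a transfinite composition of elementary morphisms.
 Concatenating the direct systems, one sees that a transfinite
composition of reductions is a reduction.
 Our plan is to carry extension classes along reductions, using
the next lemma.

\begin{lem} \label{transfinite-ext}
 Let $C$ be an $A$-module.
 The class of all morphisms $H\rarrow H'$ for which the map\/
$\Ext^1_A(H',C)\rarrow\Ext^1_A(H,C)$ is surjective is closed under
transfinite compositions.
\end{lem}

\begin{proof}
 Let $(H_\alpha)_{\alpha\le\lambda}$ be a continuous system whose
successive maps belong to this class.
 Starting from any extension $Z_0$ of $H_0$ by $C$, we construct
a direct system of short exact sequences
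$$
 0\rarrow C\rarrow Z_\alpha\rarrow H_\alpha\rarrow0,
 \qquad\alpha\le\lambda,
$$
with the identity transition maps on $C$ and the given ones
on~$H_\alpha$.
 At a successor step, choose an extension $Z_{\alpha+1}$ whose pullback
to $H_\alpha$ is isomorphic to~$Z_\alpha$.
 At a limit step, take the direct limit.
 The resulting morphism $Z_0\rarrow Z_\lambda$ identifies $Z_0$ with
the pullback of~$Z_\lambda$.
\end{proof}

 Given a cardinal~$\kappa$, we say that a flat module is
\emph{$\kappa$-small} if it is a direct limit of finitely generated free
modules over a directed poset of cardinality at most~$\kappa$.
 By the Govorov--Lazard theorem~\cite{Laz}, every flat module is
$\kappa$-small for some~$\kappa$.
 Extension of scalars preserves $\kappa$-smallness.
 For infinite~$\kappa$, a $\kappa$-small module has a presentation with
at most~$\kappa$ generators and relations.
 Conversely, a flat module of cardinality at most~$\kappa$ over a ring of
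cardinality at most~$\kappa$ is $\kappa$-small.
 Indeed, write it as a direct limit of finitely generated free modules,
choose $\kappa$~indices accounting for all its elements, and enlarge this
set countably many times to obtain a directed subposet with
the same direct limit.

 If $R\rarrow A$ is not relatively left perfect, then there is a least
cardinal~$\kappa$ for which some $\kappa$-small flat $A$-module is not
flaprojective.
 We call it the \emph{critical cardinal}.
 It is infinite, because a finite directed poset has a greatest element.

\begin{lem} \label{critical}
 Suppose that $R\rarrow A$ is not relatively left perfect, and let
$\kappa$ be the critical cardinal.
 Then\/ $\Ext^n_A(F,C)=0$ for all $\kappa$-small flat $A$-modules $F$,
all $R$-cotorsion $A$-modules $C$, and all $n\ge2$.
\end{lem}

\begin{proof}
 Write $F=\varinjlim_{i\in\Delta}P_i$ with finitely generated free
modules~$P_i$.
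 We may assume that $|\Delta|=\kappa$, as otherwise $F$ is flaprojective.
 Then $\Delta$ is the union of a continuous well-ordered chain of
subposets $\Delta_\alpha$ of cardinality less than~$\kappa$, where
$\Delta_0$ is empty and the other ones are
directed~\cite[Lemma~1.6]{AR}.
 Consider the exact sequences
$$
 0\rarrow N_\alpha\rarrow Q_\alpha\rarrow F_\alpha\rarrow0,
 \qquad Q_\alpha=\bigoplus\nolimits_{i\in\Delta_\alpha}P_i,
 \quad F_\alpha=\varinjlim\nolimits_{i\in\Delta_\alpha}P_i.
$$
 The submodules $N_\alpha$ form a filtration of the kernel $N$ of
the map $\bigoplus_{i\in\Delta}P_i\rarrow F$.

 By the choice of~$\kappa$, the modules $F_\alpha$ are flaprojective.
 Hence $\Ext^1_A(N_\alpha,C)=\Ext^2_A(F_\alpha,C)=0$ for all~$\alpha$.
 Furthermore, any map $N_\alpha\rarrow C$ extends to~$Q_\alpha$.
 As $Q_\alpha$ is a direct summand of $Q_{\alpha+1}$, such a map extends
to~$N_{\alpha+1}$.
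 The long exact sequence of Ext now shows that
$\Ext^1_A(N_{\alpha+1}/N_\alpha,\>C)=0$.
 This holds for every $R$-cotorsion module $C$, so $N$ is flaprojective by
Lemma~\ref{eklof} and Theorem~\ref{flaprojective-pair}(a).
 Therefore, $\Ext^n_A(F,C)=\Ext^{n-1}_A(N,C)=0$ for $n\ge2$.
\end{proof}

 A reduction starting from a small module may pass through very large
ones.
 We need to know that this can be avoided.

\begin{lem} \label{shrinking}
 Let $\kappa$ be an infinite cardinal and $F$ be a $\kappa$-small flat
$A$-module admitting a reduction $F\rarrow H$ equal to zero.
 Then $F$ is a direct summand of a flat module $F'$ admitting
a reduction $F'\rarrow H'$ that is equal to zero and is a transfinite
composition of elementary morphisms with $\kappa$-small cokernels.
\end{lem}

\begin{proof}
 Let $(H_\alpha)_{\alpha\le\lambda}$ be a continuous system representing
the given reduction, so $H_0=F$.
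 For every $\alpha<\lambda$, fix a short exact sequence of flat modules
having one of the two forms
\begin{equation} \label{two-forms}
\begin{gathered}
 0\rarrow H_\alpha\rarrow H_{\alpha+1}\rarrow E_\alpha\rarrow0, \\
 0\rarrow A\ot_RG_\alpha\rarrow H_\alpha\rarrow H_{\alpha+1}\rarrow0,
\end{gathered}
\end{equation}
where $G_\alpha$ is a flat $R$-module.
 Fix also a presentation of $F$ with at most~$\kappa$ generators~$x_i$
and at most~$\kappa$ relations.

 Let $\chi$ be a sufficiently large regular cardinal.
 By the L\"owenheim--Skolem theorem, the structure of all sets of
hereditary cardinality less than~$\chi$ has an elementary submodel $\fN$
of cardinality~$\kappa$ having the following among its elements:
the rings and the homomorphism $R\rarrow A$, the system
$(H_\alpha)_{\alpha\le\lambda}$, the family of
sequences~\eqref{two-forms}, the family $(G_\alpha)$, each
generator~$x_i$, and each coefficient of the chosen relations.
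 For a ring or a module $X\in\fN$, put $X^\circ=X\cap\fN$.
 We get a ring homomorphism $R^\circ\rarrow A^\circ$ and modules over
these rings.

 If a property of finitely many elements of $\fN$ is witnessed by
a finite collection of elements, then the witnesses can be found in~$\fN$.
 This has the following consequences for modules and maps belonging
to~$\fN$.
\begin{itemize}
\item The passage from $X$ to $X^\circ$ preserves short exact sequences.
\item It preserves flatness, by the equational criterion for flatness.
\item The map $A^\circ\ot_{R^\circ}G^\circ\rarrow(A\ot_RG)^\circ$ is
bijective.
 Indeed, an element of a tensor product is a finite sum of elementary
tensors, and the vanishing of such a sum follows from finitely many
defining relations.
\item The set $\Lambda=\{\alpha\le\lambda\mid\alpha\in\fN\}$ contains
$0$ and~$\lambda$.
 For $\alpha<\lambda$, one has $\alpha\in\Lambda$ if and only if
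$\alpha+1\in\Lambda$.
 For a nonzero limit ordinal $\beta\in\Lambda$, the module $H_\beta^\circ$
is the direct limit of $H_\alpha^\circ$ over all $\alpha\in\Lambda$
with $\alpha<\beta$.
\end{itemize}

 Put $H'_\alpha=A\ot_{A^\circ}H_\alpha^\circ$ for $\alpha\in\Lambda$.
 These modules form a continuous system indexed by the well-ordered
set~$\Lambda$, and the map $H'_0\rarrow H'_\lambda$ is zero.
 Extension of scalars preserves short exact sequences of flat modules.
 So each map $H'_\alpha\rarrow H'_{\alpha+1}$ is either injective with
the $\kappa$-small flat cokernel $A\ot_{A^\circ}E_\alpha^\circ$, or
surjective with the induced kernel
$$
 A\ot_{A^\circ}(A^\circ\ot_{R^\circ}G_\alpha^\circ)\simeq
 A\ot_R(R\ot_{R^\circ}G_\alpha^\circ).
$$
 Finally, the elements $1\ot x_i$ of $F'=A\ot_{A^\circ}F^\circ$ satisfy
the defining relations of~$F$.
 Hence the natural map $F'\rarrow F$ has a section.
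\end{proof}

\begin{thm} \label{reduction-theorem}
 For any ring homomorphism $R\rarrow A$, the following conditions are
equivalent:
\begin{enumerate}
\item $R\rarrow A$ is relatively left perfect;
\item every flat $A$-module is a pure submodule of a flaprojective one;
\item every flat $A$-module $F$ admits a reduction $F\rarrow H$ equal
to zero;
\item for every nonzero element~$x$ of a flat $A$-module $F$, there are
a reduction $f\colon F\rarrow H$ and a right ideal $K\subset A$ such that
$x\notin KF$ and $f(x)\in KH$.
\end{enumerate}
\end{thm}

\begin{proof}
 (1)~$\Longrightarrow$~(2) is obvious.

 (2)~$\Longrightarrow$~(3)
 A flat module $F$ embeds purely into a module $Q$ having a filtration
$(Q_\alpha)$ with induced successive quotients.
 The continuous system of flat modules $Q/Q_\alpha$ shows that
$Q\rarrow0$ is a reduction.
 Hence so is $F\rarrow Q\rarrow0$.

 (3)~$\Longrightarrow$~(1)
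 Assume that (1) fails.
 Let $\kappa$ be the critical cardinal, $F$ be a $\kappa$-small flat
module, and $C$ be an $R$-cotorsion $A$-module.
 Take the reduction $F'\rarrow H'$ from Lemma~\ref{shrinking}.
 Each of its elementary steps induces a surjection on $\Ext^1_A({-},C)$.
 For an injective step, this holds because $\Ext^2_A({-},C)$ vanishes on
the cokernel by Lemma~\ref{critical}.
 For a surjective step, it holds because $\Ext^1_A({-},C)$ vanishes on
the kernel.
 By Lemma~\ref{transfinite-ext}, the zero map
$\Ext^1_A(H',C)\rarrow\Ext^1_A(F',C)$ is surjective.
 So $\Ext^1_A(F,C)=0$.
 We have shown that all $\kappa$-small flat modules are flaprojective,
contrary to the definition of~$\kappa$.

 (3)~$\Longrightarrow$~(4)
 Take $K=0$.

 (4)~$\Longrightarrow$~(3)
 Given $x\in F$, construct a continuous system of reductions
$F=H_0\rarrow H_1\rarrow\dotsb$ by applying~(4) to the image
$x_\alpha\in H_\alpha$ of~$x$ for as long as $x_\alpha\ne0$.
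 The set of right ideals $K$ such that $x_\alpha\in KH_\alpha$ never
decreases, and it grows at every successor step.
 So the process stops, and we obtain a reduction annihilating~$x$.
 Now well-order the elements of $F$ and annihilate their images one
after another, taking direct limits at the limit steps.
\end{proof}

\Section{The Descending Chain Condition} \label{chain-secn}

 For an element~$x$ of a flat $A$-module $H$, denote by $\Phi(H,x)$
the set of all finitely generated right ideals $I\subset A$ such that
$x\in IH$.
 An arbitrary right ideal $I$ satisfies $x\in IH$ if and only if it
contains a member of $\Phi(H,x)$.
 Since $IH\cap I'H=(I\cap I')H$, the set $\Phi(H,x)$ is a descending
family.

 We write $\sim$ for the equivalence of descending families.
 Let $K$ be the right ideal generated by the coordinates of an element
$c$ of the free left module~$A^n$.
 Then $c\in IA^n$ if and only if $K\subset I$, so
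\begin{equation} \label{adding-K}
 \Phi(H,x)+K\,\sim\,\Phi\bigl(H\oplus A^n,\,(x,c)\bigr).
\end{equation}

\begin{lem} \label{defined-over-R}
 A descending family of right ideals in $A$ is defined over $R$ if and
only if it is equivalent to\/ $\Phi(L,y)$ for some induced module $L$
and some $y\in L$.
\end{lem}

\begin{proof}
 The passage to the dual modules $P_j=\Hom_{R^\rop}(Y_j,R)$ identifies
inverse systems of finitely generated free right $R$-modules with direct
systems of finitely generated free left $R$-modules.
 Compatible maps $y_j\colon Y_j\rarrow A$ correspond to compatible
elements $y_j\in A\ot_RP_j$.
 These define an element~$y$ of $L=A\ot_R\varinjlim_jP_j$.
 By the Govorov--Lazard theorem, every element of every induced module
arises in this way.
 For a right ideal $I$, we have $y\in IL$ if and only if
$y_j\in I(A\ot_RP_j)$ for some~$j$.
 The latter inclusion means that $y_j(Y_j)\subset I$.
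\end{proof}

\begin{lem} \label{realization}
 Assume that $R$ is right coherent.
 Let $M\subset A$ be a finitely presented right $R$-submodule and\/
$\Psi$ be a descending family of $R$-submodules of~$M$.
 Then the family\/ $\Psi A=\{NA\mid N\in\Psi\}$ is defined over~$R$.
\end{lem}

\begin{proof}
 For every $N\in\Psi$, choose a tuple of generators $g_N\in M^{m(N)}$.
 Put
$$
 G=\varinjlim_{N\in\Psi}\ \prod_{N'\in\Psi,\ N'\subset N}R^{m(N')},
$$
where the transition maps are the projections.
 Products of flat left modules over a right coherent ring are
flat~\cite[Theorem~2.1]{Ch}, so $G$ is flat.
 Tensoring with a finitely presented module preserves products and direct
limits.
 Hence the tuples~$g_N$ define an element $g\in M\ot_RG$.
 For the same reason, given a finitely generated submodule $M'\subset M$,
the image of~$g$ in $(M/M')\ot_RG$ vanishes if and only if $M'$ contains
a member of~$\Psi$.
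 Passing to direct limits extends this assertion to all
submodules $M'\subset M$.

 Let $y$ be the image of~$g$ in $L=A\ot_RG$.
 For any right ideal $I\subset A$, the group $(M/(M\cap I))\ot_RG$ embeds
into $(A/I)\ot_RG=L/IL$.
 So $y\in IL$ if and only if $I$ contains a member of~$\Psi$.
 Thus $\Psi A\sim\Phi(L,y)$, and Lemma~\ref{defined-over-R} applies.
\end{proof}

\begin{cor} \label{realization-cor}
\textup{(a)} If $A$ is right coherent, then every descending family of
right ideals in $A$ is equivalent to\/ $\Phi(H,x)$ for some flat
$A$-module $H$ and some $x\in H$. \par
\textup{(b)} If $R$ is right Noetherian, then a descending family of
right ideals in $A$ is defined over $R$ if and only if it is equivalent
to\/ $\Psi A$ for a descending family\/ $\Psi$ of right $R$-submodules
of~$A$.
\end{cor}

\begin{proof}
 Part~(a) is the case $R=M=A$ of the two lemmas.
 In part~(b), the ``only if'' is clear: take $\Psi=\{y_j(Y_j)\}$.
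 For the ``if'', fix $M\in\Psi$ and apply Lemma~\ref{realization} to
the members of $\Psi$ contained in~$M$.
\end{proof}

 The next proposition, which holds for all rings, explains where
the chain condition comes from.

\begin{prop} \label{necessity}
 Let $H$ be a flaprojective $A$-module, $K_0\subset A$ be a finitely
generated right ideal, and $x\in H\setminus K_0H$.
 Then there is a finitely generated right ideal $K\supset K_0$ such that
$x\notin KH$ and\/ $\Phi(H,x)+K$ is defined over~$R$.
\end{prop}

\begin{proof}
 Adding a direct summand to $H$ does not change $\Phi(H,x)$.
 So we may assume that $H$ has a filtration
$(H_\alpha)_{\alpha\le\lambda}$ with induced successive quotients.
 Let $\beta$ be the least ordinal for which there is a finitely
generated right ideal $K\supset K_0$ with
$$
 x\notin KH\quad\text{and}\quad x\in KH+H_\beta.
$$
 Such ordinals exist, as one can take $\lambda$ and $K=K_0$.
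 The least one is neither zero nor a limit ordinal, so $\beta=\alpha+1$.
 Fix a corresponding right ideal~$K$.

 The induced module $L=H_{\alpha+1}/H_\alpha$ is a pure submodule of
the flat module $H'=H/H_\alpha$.
 The image $x'\in H'$ of~$x$ is congruent modulo $KH'$ to an element
$y\in L$.
 For every finitely generated right ideal $I\supset K$, we have
$$
 x\in IH\iff x'\in IH'\iff y\in IH'\iff y\in IL.
$$
 Here the first equivalence holds by the minimality of~$\beta$, and
the last one by purity.
 Hence $\Phi(H,x)+K\sim\Phi(L,y)+K$.
 The latter family is defined over $R$ by formula~\eqref{adding-K} and
Lemma~\ref{defined-over-R}, since $L\oplus A^n$ is an induced module.
\end{proof}

 To go in the opposite direction, we have to turn an equivalence of
descending families into a morphism of flat modules.
 This is done by an amalgamation argument familiar from the model theory
of modules (cf.~\cite{Pre}).

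\begin{lem} \label{amalgamation}
 Assume that $A$ is right coherent.
 Let $x_1\in H_1$ and $x_2\in H_2$ be elements of flat $A$-modules such
that\/ $\Phi(H_1,x_1)\sim\Phi(H_2,x_2)$.
 Then there are a flat $A$-module $H$ and pure monomorphisms
$H_1\rarrow H$ and $H_2\rarrow H$ taking $x_1$ and~$x_2$ to the same
element.
\end{lem}

\begin{proof}
 Put $X^+=\Hom_\boZ(X,\boQ/\boZ)$.
 The evaluation maps $e_i\colon H_i\rarrow H_i^{++}$ are pure
monomorphisms, and the right $A$-modules $H_i^+$ are injective.
 For a finitely presented right $A$-module $M$, one has
$M\ot_AH_i^{++}\simeq\Hom_{A^\rop}(M,H_i^+)^+$.
 As any finitely generated right ideal $I\subset A$ is finitely
presented, it follows that $I\ot_AH_i^{++}\rarrow H_i^{++}$ is injective.
 So the modules $H_i^{++}$ are flat.

 Let $\phi\in H_2^+$ be an element such that $\phi\ot x_1=0$ in
$H_2^+\ot_AH_1$, and let $I\subset A$ be the annihilator of~$\phi$.
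 The group $H_1/IH_1\simeq\phi A\ot_AH_1$ embeds into $H_2^+\ot_AH_1$,
so $x_1\in IH_1$.
 By assumption, it follows that $x_2\in IH_2$, hence $\phi(x_2)=0$.
 Thus the rule $\phi\ot x_1\longmapsto\phi(x_2)$ defines a homomorphism
from a subgroup of $H_2^+\ot_AH_1$ to $\boQ/\boZ$.
 Extend it to the whole group.
 By adjunction, we obtain an $A$-linear map
$f\colon H_1\rarrow H_2^{++}$ with $f(x_1)=e_2(x_2)$.
 Similarly, there is a map $g\colon H_2\rarrow H_1^{++}$ with
$g(x_2)=e_1(x_1)$.
 The module $H=H_1^{++}\oplus H_2^{++}$ and the maps $(e_1,f)$
and $(g,e_2)$ have the required properties.
\end{proof}

 The following theorem contains Theorem~\ref{intro-chain}.

\begin{thm} \label{chain-theorem}
 Let $R\rarrow A$ be a ring homomorphism, with $A$ right coherent.
 Then the following conditions are equivalent:
\begin{enumerate}
\item $R\rarrow A$ is relatively left perfect;
\item for every descending family\/ $\Phi$ of right ideals in $A$ and
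every finitely generated right ideal $K_0$ containing no member
of\/~$\Phi$, there is a finitely generated right ideal $K\supset K_0$
containing no member of\/ $\Phi$ such that\/ $\Phi+K$ is defined
over~$R$;
\item the assertion of\/~\textup{(2)} holds for $K_0=0$.
\end{enumerate}
\end{thm}

\begin{proof}
 The implication (1)~$\Longrightarrow$~(2) follows from
Corollary~\ref{realization-cor}(a) and Proposition~\ref{necessity},
and (2)~$\Longrightarrow$~(3) is trivial.

 (3)~$\Longrightarrow$~(1)
 We check condition~(4) of Theorem~\ref{reduction-theorem}.
 Let $x$ be a nonzero element of a flat module~$F$.
 Then all members of $\Phi(F,x)$ are nonzero.
 So there is a finitely generated right ideal $K$ such that $x\notin KF$
and $\Phi(F,x)+K$ is defined over~$R$.
 Let $c\in A^n$ be a tuple of generators of~$K$.
 By~\eqref{adding-K} and Lemma~\ref{defined-over-R}, we have
$\Phi(F\oplus A^n,\>(x,c))\sim\Phi(L,y)$ for an element~$y$ of
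an induced module~$L$.

 Lemma~\ref{amalgamation} provides a flat module $H$ containing
$F\oplus A^n$ and $L$ as pure submodules, in which $x+c=y$.
 The composition
$$
 f\colon F\rarrow H\rarrow H/L
$$
is a reduction.
 Since $c\in KA^n\subset KH$, we have $f(x)\in K(H/L)$.
\end{proof}

\Section{Relatively Simple Elements}

 Recall that a nonzero module is \emph{uniform} if any two of its nonzero
submodules have a nonzero intersection.
 A Noetherian module has finite uniform (Goldie) dimension, and its
submodules of the same uniform dimension are precisely the essential ones.
 We will say that two subgroups \emph{meet} if their intersection
is nonzero.

\begin{lem} \label{finding-simple}
 Assume that $R$ is right Noetherian.
 Let $U$ be a uniform right $A$-module having a finitely generated
$R$-submodule $M$ that meets all nonzero $A$-submodules of~$U$.
 Then $U$ contains an element simple relative to~$R$.
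\end{lem}

\begin{proof}
 Choose a nonzero $A$-submodule $V_0\subset U$ for which the $R$-module
$M_0=M\cap V_0$ has the least possible uniform dimension.
 For any nonzero $A$-submodule $V\subset U$, we have $V_0\cap V\ne0$.
 By minimality, $M_0\cap V=M\cap(V_0\cap V)$ is essential in~$M_0$.
 So $uR$ meets $V$ for every nonzero element $u\in M_0$.
\end{proof}

 The next theorem contains Theorem~\ref{intro-socle}.

\begin{thm} \label{socle-theorem}
 For a homomorphism of right Noetherian rings $R\rarrow A$,
the following conditions are equivalent:
\begin{enumerate}
\item $R\rarrow A$ is relatively left perfect;
\item every uniform right $A$-module has a finitely generated
$R$-submodule meeting all its nonzero $A$-submodules;
\item every nonzero right $A$-module contains an element simple
relative to~$R$.
\end{enumerate}
\end{thm}

\begin{proof}
 (1)~$\Longrightarrow$~(2)
 Passing to a nonzero cyclic submodule, we may assume that the uniform
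module has the form $A/K_0$.
 The right ideals strictly containing $K_0$ form a descending
family~$\Phi$.
 The only right ideal $K\supset K_0$ containing no member of $\Phi$
is $K_0$ itself.
 So $\Phi=\Phi+K_0$ is defined over $R$ by
Theorem~\ref{chain-theorem}(2).
 Write $\Phi\sim\Psi A$ as in Corollary~\ref{realization-cor}(b), and
fix $N_0\in\Psi$.
 No member $N$ of $\Psi$ lies in $K_0$, because $NA$ contains a member
of~$\Phi$.
 On the other hand, every $I\in\Phi$ contains a member of $\Psi$ lying
in~$N_0$.
 Therefore, the image of $N_0$ in $A/K_0$ meets all nonzero
$A$-submodules.

 (2)~$\Longrightarrow$~(3)
 Every nonzero right $A$-module has a uniform submodule, and
Lemma~\ref{finding-simple} applies to it.

 (3)~$\Longrightarrow$~(1)
 We check condition~(3) of Theorem~\ref{chain-theorem}.
 Let $\Phi$ be a descending family of nonzero right ideals.
 Choose a right ideal $K$ maximal among those containing no member
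of~$\Phi$, and denote by $\Theta$ the set of all right ideals strictly
containing~$K$.
 Then $\Phi+K\subset\Theta$, and every member of $\Theta$ contains
a member of $\Phi+K$.
 So $\Theta$ is a descending family equivalent to $\Phi+K$.
 In particular, the module $A/K$ is uniform.

 Let $u=a+K\in A/K$ be simple relative to~$R$.
 Denote by $M\subset A$ the right $R$-submodule spanned by~$a$ and
a finite set of generators of the right ideal~$K$.
 For every $I\in\Theta$, the submodule $I/K$ meets $uA$, hence it
meets~$uR$.
 It follows that
$$
 K\subsetneq(I\cap M)A\subset I.
$$
 Thus $\Theta\sim\Psi A$ for the descending family
$\Psi=\{I\cap M\mid I\in\Theta\}$.
 By Corollary~\ref{realization-cor}(b), the family $\Phi+K$ is defined
over~$R$.
\end{proof}

\Section{Algebras over Commutative Noetherian Rings}

 In this section, $R$ is a commutative Noetherian ring and $A$ is
an $R$-algebra; so the image of $R$ lies in the center of~$A$.
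 The groups $\Ext^n_A(X,Y)$ are then $R$-modules.
 We put $A(\p)=A\ot_Rk(\p)$.

 As $A$ need not be coherent, Lemma~\ref{amalgamation} is not available.
 We will apply Lemmas~\ref{transfinite-ext} and~\ref{critical} directly,
with localization maps in the role of reductions.
 For an ideal $\p\subset R$, denote by $\sK^\bu(\p)$ the Koszul complex
on some finite set of generators of~$\p$.
 It is a finite complex of finitely generated free $R$-modules in
nonpositive cohomological degrees, with $\sK^0(\p)=R$ and
$\rH^0(\sK^\bu(\p))=R/\p$.
 For every $R$-module $X$, the cohomology of $\sK^\bu(\p)\ot_RX$ is
annihilated by~$\p$.

\begin{lem} \label{few-denominators}
 Let\/ $\p\subset R$ be a prime ideal, $\kappa$ be an infinite cardinal,
and $F$ be a $\kappa$-small flat $A$-module such that $A(\p)\ot_AF$ is
projective over $A(\p)$.
 Then there is a multiplicative subset $S\subset R\setminus\p$ of
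cardinality at most~$\kappa$ such that $S^{-1}(F/\p F)$ is projective
over $S^{-1}(A/\p A)$.
\end{lem}

\begin{proof}
 The cokernel of a map of free modules~$u$ is projective if and only if
$uvu=u$ for some map~$v$ in the opposite direction.
 Present $F/\p F$ as the cokernel of a map~$u$ between free
$A/\p A$-modules of rank at most~$\kappa$.
 Then such a map~$v$ exists over $A(\p)$.
 Write the nonzero entries of its matrix as fractions with denominators
in $R\setminus\p$.
 The equality $uvu=u$ amounts to at most~$\kappa$ equations, each
involving finitely many fractions.
 Each of them becomes valid after inverting the denominators and one
more element of $R\setminus\p$.
 Let $S$ be generated by all the denominators and all these
additional elements.
\end{proof}

\begin{prop} \label{fibers-suffice}
 If the ring $A(\p)$ is left perfect for every prime ideal\/
$\p\subset R$, then $R\rarrow A$ is relatively left perfect.
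\end{prop}

\begin{proof}
 Assume the contrary, and let $\kappa$ be the critical cardinal.
 Fix an $R$-cotorsion $A$-module $C$ such that $\Ext^1_A({-},C)$ does not
vanish on some $\kappa$-small flat module.
 Choose an ideal $\p\subset R$ maximal with the property that the functor
$$
 E(X)=\Ext^1_A(X,C)\ot_RR/\p
$$
is nonzero on some $\kappa$-small flat module, and fix such
a module~$F$.
 By maximality, every $s\in R\setminus\p$ acts surjectively on $E(X)$ for
all $\kappa$-small flat modules~$X$.
 A product of two such elements acts surjectively on $E(F)\ne0$, so it
cannot belong to~$\p$.
 Thus $\p$ is prime.

 Let us express $E$ as an $\Ext^1$ functor.
 Pick an injective coresolution $I^\bu$ of the $A$-module $C$, and put
$J^\bu=\sK^\bu(\p)\ot_RI^\bu$.
 This is a bounded below complex of injective $A$-modules.
 It is quasi-isomorphic to $\sK^\bu(\p)\ot_RC$, hence exact in positive
degrees.
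 So $J^0\rarrow J^1\rarrow\dotsb$ is an injective coresolution of
the module $D=\ker(J^0\to J^1)$, and
$$
 \Ext^1_A(X,D)=\rH^1\Hom_A(X,J^\bu)\simeq
 \rH^1\bigl(\sK^\bu(\p)\ot_R\Hom_A(X,I^\bu)\bigr)
$$
for every $A$-module~$X$.
 If $X$ is flat and $\kappa$-small, then $\Hom_A(X,I^\bu)$ has no
cohomology above degree~$1$ by Lemma~\ref{critical}.
 For such $X$, the right exactness of the tensor product provides a natural
isomorphism
\begin{equation} \label{E-as-Ext}
 \Ext^1_A(X,D)\simeq E(X).
\end{equation}

 The flat $A(\p)$-module $A(\p)\ot_AF$ is projective by assumption.
 Choose $S$ as in Lemma~\ref{few-denominators}.
 Well-order $S$ and invert its elements one at a time, representing
each localization $X\rarrow X[s^{-1}]$ as the composition of
the sequence $X\overset s\rarrow X\overset s\rarrow\dotsb$.
 This presents $F\rarrow S^{-1}F$ as a transfinite composition of maps
$s\colon T^{-1}F\rarrow T^{-1}F$, where $s\in S$ and $T\subset S$ is
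a multiplicative subset.
 The modules $T^{-1}F=T^{-1}R\ot_RF$ are $\kappa$-small, since $T^{-1}R$
is a direct limit of at most~$\kappa$ copies of~$R$.
 By~\eqref{E-as-Ext}, all these maps induce surjections on
$\Ext^1_A({-},D)$.
 Lemma~\ref{transfinite-ext} shows that
\begin{equation} \label{onto-E}
 \Ext^1_A(S^{-1}F,D)\rarrow\Ext^1_A(F,D)\simeq E(F)\ne0
\end{equation}
is surjective.

 We claim that the source of this map vanishes.
 It is isomorphic to $\rH^1\Hom_A(F,L^\bu)$, where
$L^\bu=\Hom_A(S^{-1}A,J^\bu)$ is again a bounded below complex of
injective $A$-modules.
 The module $S^{-1}A$ is induced, so $\Ext^n_A(S^{-1}A,C)=0$ for $n\ge1$.
 Hence $L^\bu$ is quasi-isomorphic to
$\sK^\bu(\p)\ot_R\Hom_A(S^{-1}A,C)$.
 Its cohomology modules $\rH^j(L^\bu)$ therefore vanish for $j>0$, and
they are modules over the ring $B=S^{-1}(A/\p A)$.
 By Lemma~\ref{change-of-rings} and the choice of $S$,
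$$
 \Ext^i_A(F,\rH^j(L^\bu))\simeq\Ext^i_B(B\ot_AF,\>\rH^j(L^\bu))=0
 \quad\text{for all $i\ge1$}.
$$
 The hypercohomology spectral sequence gives $\rH^1\Hom_A(F,L^\bu)=0$.
 This contradicts the surjectivity of~\eqref{onto-E}.
\end{proof}

 A \emph{flaprojective cover} of an $A$-module $M$ is a morphism
$\pi\colon Q\rarrow M$ from a flaprojective module such that every
morphism from a flaprojective module to $M$ factorizes through~$\pi$, and
every endomorphism~$f$ of $Q$ satisfying $\pi f=\pi$ is invertible.

\begin{prop} \label{covers-on-fibers}
 Let\/ $\p\subset R$ be a prime ideal and $B=A(\p)$. \par
\textup{(a)} For every flaprojective $A$-module $Q$, the $B$-module
$B\ot_AQ$ is projective. \par
\textup{(b)} If a $B$-module $M$ has a flaprojective cover as
an $A$-module, then it has a projective cover as a $B$-module.
\end{prop}

\begin{proof}
 By Lemma~\ref{change-of-rings}, vector spaces over $k(\p)$ are cotorsion
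$R$-modules.
 So every $B$-module $N$ is $R$-cotorsion, and
$\Ext^1_B(B\ot_AQ,\>N)\simeq\Ext^1_A(Q,N)=0$.
 This proves part~(a).

 Let $\pi\colon Q\rarrow M$ be a flaprojective cover.
 It is surjective, and its kernel is $R$-cotorsion by Wakamatsu's
lemma~\cite[Lemma~5.13]{GT} and Theorem~\ref{flaprojective-pair}(b).
 Hence $Q$ is $R$-cotorsion.
 For $s\in R\setminus\p$, there is an endomorphism~$h$ of $Q$ with
$\pi h=s^{-1}\pi$.
 Then $sh=hs$ is invertible, so $s$~acts invertibly on~$Q$.
 Consequently, $Q/\p Q\simeq B\ot_AQ$ is a projective $B$-module.

 The terms of the finite complex $\sK^\bu(\p)\ot_RQ$ are $R$-cotorsion.
 So are its cohomology modules, as they are $B$-modules.
 Moving from left to right and using the closure under extensions and
cokernels of monomorphisms, we see that all its modules of cocycles and
coboundaries are $R$-cotorsion.
 In particular, this applies to $\p Q$, hence $\Ext^1_A(Q,\p Q)=0$.
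 It follows that every endomorphism of $Q/\p Q$ lifts to~$Q$.

 Let $\bar\pi\colon Q/\p Q\rarrow M$ be the induced map, and let
$X\subset Q/\p Q$ be a $B$-submodule with $\bar\pi(X)=M$.
 By projectivity, there is an endomorphism $\bar f$ of $Q/\p Q$ with
the image contained in $X$ such that $\bar\pi\bar f=\bar\pi$.
 Any lifting $f$ of~$\bar f$ to $Q$ satisfies $\pi f=\pi$, so it is
invertible.
 Thus $X=Q/\p Q$.
 This means that $\bar\pi$ is a projective cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro-fibers}]
 The implication (1)~$\Longrightarrow$~(2) is the existence of flat
covers~\cite{BBE}, while (2)~$\Longrightarrow$~(5) is
Proposition~\ref{covers-on-fibers}(b) and (5)~$\Longrightarrow$~(1) is
Proposition~\ref{fibers-suffice}.
 The implications (1)~$\Longrightarrow$~(3)~$\Longrightarrow$~(4)
are clear.

 (4)~$\Longrightarrow$~(5)
 Put $B=A(\p)$.
 Every element of $B$ comes from $A$ up to a central invertible factor.
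 So every descending chain of principal right ideals in $B$ has the form
$a_1B\supset a_1a_2B\supset\dotsb$ with $a_n\in A$.
 By~(4) and Proposition~\ref{covers-on-fibers}(a), the direct limit of
the sequence $B\rarrow B\rarrow\dotsb$ of right multiplications
by~$a_n$ is a projective $B$-module.
 According to~\cite[Lemma~1.3]{Bas}, this forces the chain to terminate.
 So $B$ is left perfect by Theorem~P.
\end{proof}

\begin{cor} \label{incomparability}
 A homomorphism of commutative Noetherian rings $R\rarrow A$ is
relatively perfect if and only if no two prime ideals\/
$\mathfrak q\subsetneq\mathfrak q'$ of $A$ have the same preimage in~$R$.
\end{cor}

\begin{proof}
 The fibers $A(\p)$ are commutative Noetherian rings.
 Such a ring is perfect if and only if it is Artinian, that is, if and
only if there are no proper inclusions among its prime ideals.
\end{proof}

 Thus, among the homomorphisms of commutative Noetherian rings,
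all the integral ones are relatively perfect, and so are
the henselizations and the strict henselizations.
 A homomorphism of finite type is relatively perfect precisely when it
is quasi-finite.
 The completion map of a local ring is relatively perfect precisely when
the formal fibers are zero-dimensional.

\begin{cor}
 Let $R$ be a commutative Noetherian ring of finite Krull dimension~$d$,
and let $A$ be an $R$-algebra with left perfect fibers.
 Then all flat left $A$-modules have projective dimension at most~$d$.
\end{cor}

\begin{proof}
 The bound holds for flat $R$-modules
by~\cite[Corollaire~II.3.2.7]{RG}.
 By Lemmas~\ref{change-of-rings} and~\ref{eklof}, it passes to induced
and then to flaprojective $A$-modules.
 It remains to use Proposition~\ref{fibers-suffice}.
\end{proof}

\Section{Examples and Counterexamples} \label{examples-secn}

 The first three examples are applications of
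Theorems~\ref{reduction-theorem}, \ref{chain-theorem},
and~\ref{socle-theorem}, respectively.

\begin{ex} \label{finite-projective-ex}
 Here is a proof of~\cite[Theorem~0.1]{PBas} that does not use
cotorsion periodicity.
 Suppose that the right $R$-module $A$ is finitely generated and
projective, and put $A^\vee=\Hom_{R^\rop}(A,R)$.
 The left action of $A$ on itself defines a map of $A$-$A$-bimodules
$$
 A\rarrow\Hom_{R^\rop}(A,A)\simeq A\ot_RA^\vee.
$$
 Evaluation at~$1$ is a left $A$-linear retraction for it.
 So $M\rarrow M\ot_RA^\vee$ is a monomorphism of right $A$-modules for
every right $A$-module~$M$.
 It stays injective after tensoring with a flat left $A$-module~$F$.
 Thus $F$ is a pure submodule of $A\ot_R(A^\vee\ot_AF)$.
 The $R$-module $A^\vee\ot_AF$ is flat, so condition~(2) of
Theorem~\ref{reduction-theorem} holds.
\end{ex}

\begin{ex}
 Let $R\subset A$ be the valuation rings of an extension of valued fields,
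with the value groups $\Gamma_R\subset\Gamma_A$.
 We claim that \emph{$R\rarrow A$ is relatively perfect if and only if
every nonempty subset of\/ $\Gamma_A$ is mutually cofinal with a subset of
a single coset of\/~$\Gamma_R$}.
 This holds, e.~g., when the ramification index is finite, and when
$\Gamma_R\subset\Gamma_A$ are dense subgroups of~$\mathbb R$.
 The residue fields play no role.

 Indeed, the ring $A$ is coherent and its ideals are linearly ordered.
 So $\Phi+K=\Phi$ whenever $K$ contains no member of~$\Phi$, and
Theorem~\ref{intro-chain} requires every family of nonzero principal
ideals to be defined over~$R$.
 If the values of the generators lie in one coset, then the family is
equivalent to $\Psi A$ for a descending family $\Psi$ of submodules of
a free module $aR\subset A$.
 So it is defined over $R$ by Lemma~\ref{realization}.
 Conversely, consider a family of nonzero ideals $y_j(Y_j)A$ and fix
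an index~$j_0$.
 For $j\ge j_0$, each of these ideals is generated by an element of
the finitely generated $R$-module $y_{j_0}(Y_{j_0})$.
 The values of such elements lie in finitely many cosets, because elements
with values in distinct cosets are linearly independent over~$R$.
 One of these cosets occurs cofinally.
\end{ex}

\begin{ex}
 Let $A$ be the first Weyl algebra over a field of characteristic zero,
and let $R\subset A$ be a right Noetherian subalgebra of
Gelfand--Kirillov dimension greater than~$1$.
 Then $R\rarrow A$ is relatively left perfect.
 Indeed, for any nonzero right ideal $I\subset A$, the module $A/I$ has
finite length and at most linear growth~\cite[Chapter~8]{KL}.
 Hence $R$ does not embed into $A/I$, which means that $1\in A$ is simple
relative to~$R$.
 Every nonzero right $A$-module contains either a copy of $A$ or a simple
module, so Theorem~\ref{intro-socle} applies.
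 For instance, one can take the subalgebra $R$ generated by $x$ and
$x\,d/dx$, over which $A$ is not a finitely generated module.
\end{ex}

 The remaining examples concern the assumptions of our theorems.
 In all of them, $k$~is a field.

\begin{ex}
 Consider the surjection from the free algebra $R=k\langle x,y\rangle$
to the polynomial algebra $A=k[x,y]$.
 Matrices over $A$ can be lifted to $R$, so every countable descending
family of ideals in $A$ is defined over~$R$.
 If $k$ is countable, it follows by Theorem~\ref{intro-chain} that
$R\rarrow A$ is relatively left perfect.

 If $k$ is uncountable, this is no longer true.
 As $R$ is hereditary, all flaprojective $A$-modules have projective
dimension at most~$1$.
 By a theorem of Kaplansky~\cite{Kap}, if the field of fractions of
a local domain has projective dimension at most~$1$, then it is
a countably generated module.
 The localization of $A$ at the origin has uncountably many prime ideals
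of height one, so $k(x,y)$ is not countably generated over it.
 Thus the flat $A$-module $k(x,y)$ is not flaprojective.

 Consequently, one cannot restrict oneself to countable families in
Theorem~\ref{intro-chain}.
 Since $uR=uA$ for all elements~$u$ of right $A$-modules, the example also
shows that Theorem~\ref{intro-socle} fails for non-Noetherian~$R$.
\end{ex}

\begin{ex}
 Theorem~\ref{intro-chain} fails without coherence even for $R=k$.
 Let $B$ be the algebra of eventually constant sequences in~$k$, and let
$\Sigma\subset B$ be the ideal spanned by the coordinate
idempotents~$\epsilon_i$.
 Put
$$
 A=\begin{pmatrix} k & B/\Sigma \\ 0 & B \end{pmatrix},
 \qquad
 K_1=\begin{pmatrix} 0 & 0 \\ 0 & 1 \end{pmatrix}A,
 \qquad
 K_2=\begin{pmatrix} 0 & 1 \\ 0 & 1 \end{pmatrix}A.
$$
 The elements~$\epsilon_i$ of the lower right corner are orthogonal
central idempotents in $A$, so $A$ is not left perfect.
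 The principal right ideals $K_1$, $K_2$, and $(1-\epsilon_i)A$ have
finite codimension, and $K_1\cap K_2=\Sigma$.

 Let $\Phi$ be a descending family of nonzero right ideals.
 If each of the listed principal right ideals contained a member of
$\Phi$, then $\Phi$ would have a member inside~$\Sigma$.
 This member would be finite-dimensional, and its intersection with
finitely many ideals $(1-\epsilon_i)A$ would be zero, which is impossible.
 So one of the listed right ideals, say $K$, contains no member of~$\Phi$.
 As $A/K$ is finite-dimensional, the family $\Phi+K$ has a least member,
hence it is defined over~$k$.
\end{ex}

\begin{ex}
 In Theorem~\ref{intro-fibers}, it is not enough to assume that the local
rings of $R$ are Noetherian.
 Let $\Pi$ be the algebra of all $k$-valued functions on the Cantor set.
 Denote by $R\subset\Pi$ the subalgebra of locally constant functions and
by $\Sigma\subset\Pi$ the ideal of finitely supported ones; so
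$R\cap\Sigma=0$.
 The local rings of $R$ are fields, and the $R$-modules $\Sigma$ and
$\Pi$ are the direct sum and the product of these fields.
 In particular, $\Pi$ is injective over~$R$.
 The $R$-algebra $A=R+\Sigma\subset\Pi$ is flat, and all its fibers
are two-dimensional vector spaces.

 Choose an injective envelope $C$ of the $R$-module $\Sigma$
inside~$\Pi$.
 It is an $A$-submodule, since $\Sigma\Pi\subset\Sigma$, and it is
$R$-cotorsion.
 We have $1\notin C$, because $R$ does not meet~$\Sigma$.
 Hence the inclusion $\Sigma\rarrow C$ does not extend to an $A$-linear
map $A\rarrow C$, and $\Ext^1_A(A/\Sigma,\>C)\ne0$.
 The $A$-module $A/\Sigma$ is flat, as $\Sigma$ is generated by
idempotents.
 So $R\rarrow A$ is not relatively perfect.
\end{ex}

\begin{quest}
 For a completely arbitrary homomorphism, the only criteria we have
are those of Theorem~\ref{reduction-theorem}, which are stated in terms
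of flat modules.
 Is there a criterion in terms of right ideals or right modules that
covers all noncoherent rings~$A$?

 We also do not know whether the existence of flaprojective covers
always implies relative left perfectness.
 It does when $|R|<\aleph_\omega$.
 In this case the flaprojective cotorsion pair is generated by
$\aleph_n$-presented modules for some finite~$n$
\cite[proof of Theorem~3.5]{PBas}, and Bazzoni and
\v Saroch~\cite{BSar} proved that the left-hand class of such a cotorsion
pair is closed under direct limits whenever it is covering.
\end{quest}

\bigskip

\end{document}
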